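\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\cl}{cl}

\title{Weak $B_k$-sets are almost $B_k$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weak $B_k$-set contains no solution of $x_1+\dots+x_k=y_1+\dots+y_k$ in $2k$
distinct elements. For such subsets of $\{1,\dots,N\}$ with $N$ large, Timmons
proved the upper bound $(\frac14+\varepsilon_k)k^2N^{1/k}$, where
$\varepsilon_k\to0$, and Schoen and Shkredov improved it to $16k^{3/2}N^{1/k}$.
We prove $(\frac1{2e}+\varepsilon_k)kN^{1/k}$ for even $k$ and
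$(\frac1e+\varepsilon_k)kN^{1/k}$ for odd $k$. The constant $\frac1{2e}$ is the
best known even for ordinary $B_k$-sets. The bounds follow from a sharp
structure theorem, valid in every abelian group: after discarding
$O_k(|A|^{k-1})$ of the $k$-subsets of a weak $B_k$-set $A$, all sums are
distinct if $k$ is even, and each sum occurs at most $2^{k-1}$ times if $k$ is
odd. We also prove the bound $34kN^{1/k}$ for all $k$ and $N$.
\end{abstract}

\section{Introduction}

Let $k\ge2$, let $A$ be a finite subset of an abelian group $G$, and consider
\begin{equation}\label{eq:main}
x_1+\dots+x_k=y_1+\dots+y_k,\qquad x_i,y_i\in A.
\end{equation}
The set $A$ is a \emph{$B_k$-set} if in every solution the $x_i$ are a
permutation of the $y_i$. It is a \emph{$B_k^+$-set} if in every solution some
$x_i$ equals some $y_j$. It is a \emph{weak $B_k$-set}, or \emph{$B_k^*$-set},
if there is no solution in $2k$ distinct elements. Write
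$F_k(N)\le F_k^+(N)\le F_k^*(N)$ for the largest sizes of such subsets of
$[N]=\{1,\dots,N\}$. Throughout, $o(1)$ refers to $N\to\infty$ with $k$ fixed,
and $\varepsilon_k$ denotes a quantity that tends to $0$ as $k\to\infty$.

\subsection*{Previous results}

Ruzsa \cite{R} proved $F_k^*(N)\le(1+o(1))k^{2-1/k}N^{1/k}$ and
$F_2^*(N)\sim\sqrt N$. Timmons \cite{T} proved
$F_k^*(N)\le(\frac14+\varepsilon_k)k^2N^{1/k}$ for large $N$, and also
\[
F_3^*(N)^3\le(162+o(1))N,\qquad F_3^+(N)^3\le(18+o(1))N,\qquad
F_4^+(N)^4\le(272+o(1))N.
\]
The best bound we know of for large $k$ is due to Schoen and Shkredov
\cite{SS}:
\[
F_k^*(N)\le16k^{3/2}N^{1/k}\qquad\text{for }N\ge(2k^{9/2})^k.
\]
Frederickson and Yepremyan \cite{FY} recently extended the order of magnitude
$O_k(N^{1/k})$ to sets that avoid only generic solutions. The known lower
bounds are $F_k(N)\ge(1-o(1))N^{1/k}$ \cite{BC} and, for odd $k$,
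$F_k^+(N)\ge(1-o(1))2^{1-1/k}N^{1/k}$ \cite{T}.

Much better upper bounds are known for ordinary $B_k$-sets. Put
\[
\beta_k=\lfloor k/2\rfloor!\,\lceil k/2\rceil!,\qquad
\nu_l=\inf_\phi\|\phi^{*l}\|_2^2,
\]
where $\phi$ ranges over probability densities on $[-\frac12,\frac12]$ and
$\phi^{*l}$ is the $l$-fold convolution. The counting argument of Jia \cite{J}
and Chen \cite{C} shows that a $B_k$-set in $\Z_N$ has at most
$(1+o(1))(\beta_kN)^{1/k}$ elements. For intervals, the bounds of Green
\cite{G} have the form $F_k(N)\le(\frac1{2e}+\varepsilon_k)kN^{1/k}$. His
method also gives $F_3(N)^3\le(2/\nu_2+o(1))N$ and
$F_4(N)^4\le(4/\nu_2+o(1))N$; see White \cite{W}, who proved $\nu_2>0.5746$.

\subsection*{New results}

Define
\[
g(k,G)=\begin{cases}
1&\text{if $k$ is even},\\
\binom{k}{(k-1)/2}&\text{if $k$ is odd and $G=\Z$},\\
2^{k-1}&\text{if $k$ is odd and $G$ is any other abelian group}.
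\end{cases}
\]

\begin{theorem}\label{thm:interval}
Fix $k\ge2$ and let $l=\lceil k/2\rceil$. Then $\nu_l\ge4^{-l}\binom{2l}{l}$
and
\[
F_k^+(N)\le F_k^*(N)\le(1+o(1))
\left(\frac{g(k,\Z)\,\beta_k}{\nu_l}\,N\right)^{1/k}.
\]
In particular, for $N$ large in terms of $k$,
\[
F_k^*(N)\le\Big(\frac1{2e}+\varepsilon_k\Big)kN^{1/k}\quad(k\text{ even}),
\qquad
F_k^*(N)\le\Big(\frac1{e}+\varepsilon_k\Big)kN^{1/k}\quad(k\text{ odd}).
\]
\end{theorem}

With White's estimate this gives $F_3^*(N)^3\le10.45N$ and
$F_4^*(N)^4\le6.97N$ for large $N$. For $k=4$ the theorem gives exactly the
bound quoted above for ordinary $B_4$-sets. The table compares the coefficients
of $N^{1/k}$. In this range the bounds of \cite{T} are better than that of
\cite{SS}.
\[
\begin{array}{l|cccccc}
k&3&4&5&6&7&8\\\hline
F_k^*\text{, Timmons}&5.5&6.8&11.2&15.8&21.6&22.7\\
F_k^+\text{, Timmons}&2.7&4.1&11&13.1&18.5&22.7\\
F_k^*\text{ and }F_k^+\text{, Theorem \ref{thm:interval}}
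&2.19&1.63&3.29&2.21&4.07&2.61
\end{array}
\]

Theorem \ref{thm:interval} is a consequence of the following structure theorem.

\begin{theorem}\label{thm:structure}
Let $A$ be a weak $B_k$-set of size $n$ in an abelian group $G$.
\begin{itemize}
\item[(i)] One can discard $O_k(n^{k-1})$ of the $k$-subsets of $A$ so that
each element of $G$ is the sum of at most $g(k,G)$ of the remaining ones.
\item[(ii)] Suppose that $G$ is $\Z$ or $\Z_N$, and let $r+s=k$. Among the
pairs $(X,Y)$ of disjoint subsets of $A$ with $|X|=r$ and $|Y|=s$, one can
discard $O_k(n^{k-1/2})$ so that each element of $G$ equals
$\sum_{x\in X}x-\sum_{y\in Y}y$ for at most $g(k,G)$ of the remaining pairs.
\end{itemize}
\end{theorem}

Counting the remaining sets or pairs, with $r=\lceil k/2\rceil$, gives the
following at once.

\begin{corollary}\label{cor:groups}
A weak $B_k$-set in a finite abelian group $G$ has at most
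$(g(k,G)\,k!\,|G|)^{1/k}+O_k(1)$ elements. A weak $B_k$-set in $\Z_N$ has at
most $(1+o(1))(\beta_kN)^{1/k}$ elements if $k$ is even, and at most
$(1+o(1))(2^{k-1}\beta_kN)^{1/k}$ elements if $k$ is odd.
\end{corollary}

For $k=3$ this extends Timmons's bound $(1+o(1))(8N)^{1/3}$ from $B_3^+$-sets
in $\Z_N$ to all weak $B_3$-sets.

None of the three values of $g$ in Theorem \ref{thm:structure} can be lowered
in general. To see this, let $k$ be odd and let $B\subset[0,N)$ be a large
$B_k$-set modulo $N$. By \cite[Section 2]{T}, the set $A=B\cup(B+N)$ is a
$B_k^+$-set in $\Z_{2N}$, and hence also in $\Z$. Each $k$-subset of $B$ has
$2^k$ lifts to $A$. Of these, $2^{k-1}$ have a common sum modulo $2N$, and
$\binom k{(k-1)/2}$ have a common sum in $\Z$. So a smaller $g$ would require
discarding at least $\binom{n/2}{k}$ sets. The same construction shows that,
for odd as well as even $k$, any improvement of the constant for $\Z_N$ in
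Corollary \ref{cor:groups} would improve the Jia--Chen bound for ordinary
$B_k$-sets.

A separate argument gives a bound linear in $k$ with no condition on $N$.

\begin{theorem}\label{thm:uniform}
For every $k\ge2$, a weak $B_k$-set in a finite abelian group $G$ has at most
$23k|G|^{1/k}$ elements. Consequently $F_k^*(N)\le34kN^{1/k}$ for all $k\ge2$
and $N\ge1$.
\end{theorem}

Since $[2k-1]$ is a weak $B_k$-set, the factor $k$ is necessary in a bound
valid for all $N$. We do not improve the lower bounds, and the true constant
for fixed $k\ge3$ and $N\to\infty$ remains open, as it does for $B_k$-sets.

\subsection*{Method}

Two $k$-sets with equal sums must overlap, so they give a solution of the
$j$-term analogue of \eqref{eq:main} for some $j<k$. If there are many such
solutions, we try to combine them into one with exactly $2k$ distinct elements.
Adding disjoint solutions is an idea from \cite{T,SS}, and subtracting
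overlapping ones is from \cite{SS}. We control the overlaps using F\"uredi's
delta-system lemma \cite{F} and a theorem of Frankl and Katona \cite{FK}, two
tools that Frankl and F\"uredi \cite{FF} combined to study forbidden
intersections. We prove the versions we need. A parity lemma then eliminates
the one case that these tools leave open for even $k$.

\section{Combinatorial lemmas}

Let $E$ and $A$ be finite sets. For $\cR\subset A^E$, let $\cJ(\cR)$ be the
family of all agreement sets $\{i\in E:x_i=y_i\}$ with $x,y\in\cR$, where $x=y$
is allowed.

\begin{lemma}[after F\"uredi \cite{F}]\label{lem:hom}
For every positive integer $L$ there is $c=c(|E|,L)>0$ such that each nonempty
$\cR\subset A^E$ has a subfamily $\cR^*$ with $|\cR^*|\ge c|\cR|$ and the
following property. For all $x\in\cR^*$, $F\in\cJ(\cR^*)$ and $W\subset A$ with
$|W|\le L$, some $y\in\cR^*$ agrees with $x$ on $F$ and has $y_i\notin W$ for
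all $i\notin F$.
\end{lemma}

\begin{proof}
We delete tuples from $\cR$ in batches. Suppose that for some remaining $x$,
some $F\in\cJ(\cR)$ and some $W$ with $|W|\le L$, no remaining tuple $y$ is as
required. Then delete all remaining tuples that agree with $x$ on $F$, and
label this batch with $F$. Repeat for as long as possible. If at least half of
$\cR$ survives, let $\cR^*$ be the set of survivors.

Otherwise some $F$ labels at least $2^{-|E|-1}|\cR|$ tuples. In a batch with
this label, every tuple has an entry from the relevant $W$ in a position
outside $F$. So a proportion at least $1/(L|E|)$ of the batch have the same
entry in the same position outside $F$. Keep these tuples from each batch
labelled $F$, and call the resulting family $\cR'$. Two of its tuples from the
same batch agree on a proper superset of $F$, and two from different batches do
not agree on $F$. Hence $\cJ(\cR')\subset\cJ(\cR)\setminus\{F\}$. Start again
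with $\cR'$. There can be at most $2^{|E|}$ restarts.
\end{proof}

In a bipartite graph with parts $P$ and $Q$, let $\Gamma(U)$ be the
neighbourhood of $U\subset P$, and put
\[
h(U)=|U|+|\Gamma(U)|.
\]

\begin{lemma}[Frankl and Katona \cite{FK}]\label{lem:FK}
If $h$ does not take the value $|Q|+1$, then $|P|\le|Q|$.
\end{lemma}

\begin{proof}
We use induction on $|P|$, the case $P=\emptyset$ being trivial. Put
$D_u=Q\setminus\Gamma(u)$ and $P_q=\{u\in P:q\in D_u\}$. The hypothesis says
that $|\bigcap_{u\in U}D_u|\ne|U|-1$ for every nonempty $U$. In particular each
$D_u$ is nonempty. If $q\in D_u$, the subgraph induced on $P_q\setminus\{u\}$
and $D_u\setminus\{q\}$ also satisfies the hypothesis, as one sees by adjoining
$u$ to $U$. So $|P_q|\le|D_u|$ by induction, and
\[
|P|=\sum_{u}\sum_{q\in D_u}\frac1{|D_u|}
\le\sum_q\sum_{u\in P_q}\frac1{|P_q|}\le|Q|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:values}
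Suppose that $|P|=j$, $|Q|=m\le j$, and there are no isolated vertices. Let
$1\le d\le j$, and suppose that $h$ does not take the value $m+d$. Then $m=j$.
If moreover $d\ge2$, the graph is a perfect matching.
\end{lemma}

\begin{proof}
Let $U_0\subset P$ have size $d-1$. The subgraph induced on $P\setminus U_0$
and $Q\setminus\Gamma(U_0)$ satisfies the hypothesis of Lemma \ref{lem:FK},
since a set $U$ violating it would have $h(U\cup U_0)=m+d$. Therefore
\begin{equation}\label{eq:U0}
|\Gamma(U_0)|\le m-j+d-1<m.
\end{equation}
For $d=1$ this gives $m=j$. Let $d\ge2$. By \eqref{eq:U0}, no set of at most
$d-1$ vertices has neighbourhood $Q$. So, starting from any $u\in P$, we can
add $d-2$ vertices one at a time, each bringing a new neighbour. Applying
\eqref{eq:U0} to the resulting set gives $1\le|\Gamma(u)|\le m-j+1$. Thus $m=j$
and every vertex of $P$ has degree $1$. As no vertex of $Q$ is isolated, the
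graph is a perfect matching.
\end{proof}

Given a family of subsets of $E$ that contains $E$ and is closed under
intersection, we call its members \emph{flats}. We write $\cl(S)$ for the
smallest flat containing $S$.

\begin{lemma}[parity]\label{lem:parity}
Let $E=P\sqcup Q$ with $|P|=|Q|=j$. Suppose that $\cl(P)=\cl(Q)=E$, that
$\cl(S)\ne E$ whenever $|S|=j-1$, and that no flat has size $j-1$. Then $j$ is
even.
\end{lemma}

\begin{proof}
Define a rational function $\omega$ on the flats of size at least $j$ by
downward recursion:
\[
\omega(E)=1,\qquad
(|F|-j+1)\,\omega(F)=-\sum_{i\notin F}\omega\big(\cl(F\cup\{i\})\big)
\quad(F\ne E).
\]
For each $j$-subset $B$ of $E$ put $w(B)=\omega(\cl(B))$. If $|S|=j-1$, then
$F=\cl(S)$ is a proper flat of size at least $j$, and so
\begin{equation}\label{eq:harm}
\sum_{i\notin S}w(S\cup\{i\})
=(|F|-j+1)\,\omega(F)+\sum_{i\notin F}\omega\big(\cl(F\cup\{i\})\big)=0.
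\end{equation}
Let $w_t$ be the sum of $w(B)$ over all $j$-sets $B$ with $|B\cap Q|=t$.
Summing \eqref{eq:harm} over all $S$ with $|S\cap Q|=t$ gives
\[
(j-t)w_t+(t+1)w_{t+1}=0\qquad(0\le t<j).
\]
Hence $w_j=(-1)^jw_0$. But $w_0=w(P)=1$ and $w_j=w(Q)=1$.
\end{proof}

\section{Short relations in a weak $B_k$-set}

In this section and the next, $A\subset G$ is a weak $B_k$-set of size $n$.

Let $\Z^A$ be the free abelian group with basis $[a]$, $a\in A$. Define the
homomorphism
\[
\sigma:\Z^A\to G\times\Z,\qquad\sigma([a])=(a,1).
\]
A \emph{signed element} is a vector $\pm[a]$. Note that $\sigma$ is injective
on signed elements. A \emph{signed $j$-set} is a set of $j$ signed elements
with distinct underlying elements of $A$, which form its \emph{support}. We
identify a signed set with its sum in $\Z^A$. Two signed sets are
\emph{separated} if their supports are disjoint. A signed set \emph{avoids}
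$W\subset A$ if its support is disjoint from $W$.

A \emph{relation of order $m\ge1$} is a signed $2m$-set $R$ with $\sigma(R)=0$.
It automatically has $m$ signs of each kind. So there is no relation of order
$1$ or $k$.

Call $m$ \emph{available} if every $W\subset A$ with $|W|\le2k$ is avoided by
some relation of order $m$. By choosing pairwise separated relations one after
another and adding them, we see that
\begin{equation}\label{eq:avail}
k\text{ is not a sum of one or more available numbers, repetitions allowed.}
\end{equation}

Call $p\in G\times\Z$ \emph{popular} if every $W\subset A$ with $|W|\le2k$ is
avoided by some signed $2$-set $D$ with $\sigma(D)=p$. Signed elements $x$ and
$y\ne\pm x$ are \emph{twins} if $\sigma(x-y)$ is popular. This is symmetric in
$x$ and $y$. Two separated signed $j$-sets are \emph{twinned} if some bijection
between them sends each element to a twin. In Timmons's example $B\cup(B+N)$,
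the elements $[b]$ and $[b+N]$ are twins.

\begin{lemma}\label{lem:twins}
Suppose that $x$ and $y$ are twins.
\begin{itemize}
\item[(a)] The integer $k$ is odd, and there is no relation of odd order at
most $k$.
\item[(b)] Every twin of $x$ equals $y$ or $-y$.
\item[(c)] The support of a relation of order less than $k$ contains both or
neither of the elements underlying $x$ and $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $p=\sigma(x-y)$. Each signed $2$-set $D$ or $D'$ below is chosen to avoid
all elements already in use, of which there are at most $2k$.

(a) If $\sigma(D)=\sigma(D')=p$, then $D-D'$ is a relation of order $2$. If $k$
were even, we could add $k/2$ of these to get a relation of order $k$. So $k$
is odd. Adding $(k-m)/2$ of them to a relation of odd order $m\le k$ would
again give a relation of order $k$.

(b) Suppose that $z\ne\pm y$ is a twin of $x$. Take $\sigma(D)=p$ and
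$\sigma(D')=\sigma(x-z)$. Then $y-z+D-D'$ is a relation of order $3$, contrary
to (a).

(c) Otherwise, by symmetry, there is a relation $R$ of order $m<k$ with
$x\in R$ and $\pm y\notin R$. Take $\sigma(D)=p$. Then $R-x+y+D$ is a relation
of order $m+1$. One of $m$ and $m+1$ is odd, contrary to (a).
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:main}
Let $2\le j\le k-1$. If $k$ is odd and $k\ge5$, assume also that $j\ne k-1$.
Then there is a family $\mathcal C_j$ of $O_k(n^{j-1})$ signed $j$-sets such
that any two separated signed $j$-sets $V,V'\notin\mathcal C_j$ with
$\sigma(V)=\sigma(V')$ are twinned.
\end{proposition}

\begin{proof}
Consider pairs $(V,V')$ of separated signed $j$-sets that satisfy
$\sigma(V)=\sigma(V')$ but are not twinned. Take a maximal collection of such
pairs in which no signed set is used twice, and let $\mathcal C_j$ consist of
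the signed sets used. By maximality, it suffices to show that the collection
has $O_k(n^{j-1})$ pairs. Suppose it has more than $Kn^{j-1}$ pairs, where $K$
is sufficiently large in terms of $k$.

\smallskip\noindent\emph{Step 1: a system of flats.}
Let $E=P\sqcup Q$ with $|P|=|Q|=j$. Encode each pair by one tuple $x\in A^E$,
whose entries are distinct, and signs $\epsilon\in\{\pm1\}^E$, so that
\[
V=\sum_{i\in P}\epsilon_i[x_i],\qquad V'=-\sum_{i\in Q}\epsilon_i[x_i].
\]
Keep only the tuples with the most common sign vector $\epsilon$, and apply
Lemma \ref{lem:hom} with $L=6k$. We obtain a family $\cR^*$ with
$|\cR^*|>n^{j-1}$. For each $x\in\cR^*$, the vector
$R(x)=\sum_{i\in E}\epsilon_i[x_i]$ is a relation of order $j$.

Call the members of $\cJ(\cR^*)$ flats, and call their complements \emph{open}.
By Lemma \ref{lem:hom} we can \emph{refresh} any $x\in\cR^*$ on any open set
$C$: there is a tuple in $\cR^*$ that agrees with $x$ outside $C$ and whose
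entries on $C$ avoid any prescribed set of at most $6k$ elements.

Let $C,C'$ be open and let $x\in\cR^*$. Refresh $x$ on $C$, avoiding the
entries of $x$, to get $y$. Refresh $x$ on $C'$, avoiding the entries of $x$
and $y$, to get $z$. Then $y$ and $z$ differ exactly on $C\cup C'$. So unions
of open sets are open, and the flats are closed under intersection.

Since $|\cR^*|>n^{j-1}$, for any $j-1$ positions there are two distinct tuples
that agree on them. So $\cl(S)\ne E$ whenever $|S|=j-1$. Since no signed set
was used twice, $\cl(P)=\cl(Q)=E$. It follows that
$u\notin\cl(P\setminus\{u\})$ for $u\in P$, and likewise for $Q$. Thus every
point of $E$ lies in an open set, and so $E$ is open.

\smallskip\noindent\emph{Step 2: available numbers.}
For all nonempty open sets $C$ and $C'$,
\begin{equation}\label{eq:three}
j,\qquad |C|,\qquad j+|C\cap C'|\qquad\text{are available.}
\end{equation}
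Indeed, let $|W|\le2k$. As $E$ is open, some $x\in\cR^*$ has no entry in $W$.
Construct $y$ and $z$ as in Step 1, avoiding $W$ as well. At most $2k+4j\le6k$
elements have to be avoided. Then
\[
R(x),\qquad R(x)-R(y),\qquad R(y)+R(z)-R(x)
\]
are relations that avoid $W$ and have the three stated orders. For the last
one, note that a position in $C\cap C'$ contributes three signed elements and
every other position contributes one, and that all the underlying elements are
distinct.

Define a bipartite graph on $P$ and $Q$ by
$\Gamma(u)=Q\setminus\cl(P\setminus\{u\})$. The set $\{u\}\cup\Gamma(u)$ is the
complement of $\cl(P\setminus\{u\})$, so it is open. Hence for every nonempty
$U\subset P$, the set $U\cup\Gamma(U)$ is open and $h(U)$ is available. Since
$1$ is not available, no vertex of $P$ is isolated.

\smallskip\noindent\emph{Step 3: the graph is a perfect matching.}
Suppose not, and put $m=|\Gamma(P)|\le j<k$. Lemma \ref{lem:values}, applied to
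the parts $P$ and $\Gamma(P)$, shows that $m+2,\dots,m+j$ are available. So is
$j$. By \eqref{eq:avail}, it follows that $k\equiv m+1\pmod j$ and that $m+1$
is not available. The case $d=1$ of Lemma \ref{lem:values} now gives $m=j$.
Thus
\[
k\equiv1\pmod j,\qquad j+1\text{ is not available},\qquad
j,\ j+2,\ j+3,\ \dots,\ 2j\text{ are available}.
\]
No open set has size $j+1$, so no flat has size $j-1$. By Lemma
\ref{lem:parity}, $j$ is even, and therefore $k$ is odd. Also $h(\{u\})\ne j+1$,
so every $u\in P$ has degree at most $j-1$. If $j=2$, this makes the graph a
perfect matching. So $j\ge4$, and the case $k=j+1$ is excluded by hypothesis.

If $k\ge3j+1$, then $k$ is the sum of $j+2$, $2j-1$ and a nonnegative multiple
of $j$, contrary to \eqref{eq:avail}.

Finally, let $k=2j+1$. If $h(\{u\})\le j-1$ for some $u$, then $k-h(\{u\})$
lies in $[j+2,2j-1]$, contrary to \eqref{eq:avail}. So every $u\in P$ has
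degree exactly $j-1$. Distinct $u,v\in P$ have different neighbourhoods, since
otherwise $h(\{u,v\})=j+1$. So for distinct $u,v,w\in P$, the sets
$\{u,v\}\cup Q$ and $\{u,w\}\cup Q$ are open. They meet in $j+1$ points, so
$2j+1=k$ is available by \eqref{eq:three}. This is again a contradiction.

\smallskip\noindent\emph{Step 4: conclusion.}
Fix $x\in\cR^*$, encoding the pair $(V,V')$. For each edge $uq$ of the perfect
matching, the set $\{u,q\}$ is open. Refreshing $x$ on this set does not change
$\sigma(\epsilon_u[x_u]+\epsilon_q[x_q])$, so this element is popular. Hence
$\epsilon_u[x_u]\in V$ and $-\epsilon_q[x_q]\in V'$ are twins. So $V$ and $V'$
are twinned, contrary to their choice.
\end{proof}

In the case excluded from Proposition \ref{prop:main}, the following weaker
statement suffices.

\begin{lemma}\label{lem:triples}
Let $\mathcal D$ be the family of signed $(k-1)$-sets $V$ for which there are
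signed $(k-1)$-sets $V',V''$ such that $V,V',V''$ are pairwise separated and
$\sigma(V)=\sigma(V')=\sigma(V'')$. Then $|\mathcal D|=O_k(n^{k-2})$.
\end{lemma}

\begin{proof}
Fix $V'$ and $V''$ for each $V\in\mathcal D$. By averaging, there is a
colouring of $A$ with colours $1,2,3$ such that, for at least
$3^{-3(k-1)}|\mathcal D|$ of the sets $V$, the supports of $V,V',V''$ are
coloured entirely $1,2,3$ respectively. Suppose there are more than
$2(2n)^{k-2}$ such sets $V$. Then three of them contain a common signed
$(k-2)$-set, and two of these, $V_1$ and $V_2$, have different supports. So
$V_1-V_2$ is a signed $2$-set, and $V_1-V_2-V_1'+V_2''$ is a relation of order
$k$. This is impossible.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}

Call a signed $k$-set \emph{good} if it contains no member of $\mathcal D$ and
no member of any of the families $\mathcal C_j$ from Proposition
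\ref{prop:main}. All but $O_k(n^{k-1})$ signed $k$-sets are good. Say that two
signed sets \emph{clash} if, for some $a$, one contains $[a]$ and the other
contains $-[a]$.

\begin{lemma}\label{lem:fibre}
Let $\cF$ be a family of good signed $k$-sets, all with the same image under
$\sigma$, no two of which clash. Then $|\cF|\le g(k,G)$.
\end{lemma}

\begin{proof}
Assume $|\cF|\ge2$. For distinct $X,Y\in\cF$, the signed sets $X\setminus Y$
and $Y\setminus X$ are separated, and $X-Y$ is a relation of order
$|X\setminus Y|$. This order therefore lies between $2$ and $k-1$. Call $X$ and
$Y$ \emph{close} if $X\setminus Y$ and $Y\setminus X$ are twinned. Proposition
\ref{prop:main} gives:
\begin{equation}\label{eq:dich}
\text{if $X\ne Y$ are not close, then $k$ is odd, $k\ge5$ and $|X\cap Y|=1$.}
\end{equation}
Together with Lemma \ref{lem:twins}(a), this shows that $k$ is odd, which
settles the even case. For odd $k\ge5$ we shall use the inequalities
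$2k\le\binom{k}{(k-1)/2}\le2^{k-1}$.

Suppose first that no two members are close. Then $k\ge5$, and any two members
share exactly one signed element. No signed element $x$ lies in three members,
since removing $x$ from one of them would leave a member of $\mathcal D$. Every
member meets a fixed member, so $|\cF|\le k+1\le g(k,G)$.

Now suppose that some two members are close. Let
$\{x_1,y_1\},\dots,\{x_t,y_t\}$ be all the pairs of twins $\{x,y\}$ such that
$x\in X\setminus Y$ and $y\in Y\setminus X$ for some $X,Y\in\cF$. Then $t\ge2$.
These pairs are disjoint, by Lemma \ref{lem:twins}(b) and the absence of
clashes.

Every $Z\in\cF$ contains exactly one element of each pair. Indeed, some
$X\in\cF$ contains $x_i$ but not $y_i$, and for $Z\ne X$ we apply Lemma
\ref{lem:twins}(c) to the relation $X-Z$. In particular $t\le k$. Define
$v(Z)\in\{0,1\}^t$ by setting $v_i(Z)=1$ exactly when $x_i\in Z$. Call the
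$k-t$ elements of $Z$ outside the pairs its \emph{remainder}.

The map $v$ is injective. For if distinct members had the same vector, they
would share at least two elements, so they would be close by \eqref{eq:dich}.
But close members make different choices from some pair.

\emph{Case 1: all members have the same remainder.} Put
$p_i=\sigma(x_i-y_i)\ne0$. Then $\sum_iv_i(Z)p_i$ is the same for all
$Z\in\cF$. So $v_t(Z)$ is determined by the other coordinates, and
$|\cF|\le2^{k-1}$. If $G=\Z$, we use Erd\H os's argument for the
Littlewood--Offord problem \cite{E}. Order $\Z^2$ lexicographically and name
the elements of each pair so that $p_i>0$. Then the vectors $v(Z)$ form an
antichain, and Sperner's theorem gives
$|\cF|\le\binom t{\lfloor t/2\rfloor}\le\binom k{(k-1)/2}$.

\emph{Case 2: two members $X,Y$ have different remainders.} Then $t\le k-1$.
Members with different remainders are not close. So by \eqref{eq:dich} we have
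$k\ge5$, and the vectors of such members agree in at most one coordinate. The
remainder of any $Z\in\cF$ differs from that of $X$ or from that of $Y$. Hence
$|\cF|\le2(t+1)\le2k\le g(k,G)$.
\end{proof}

Signed sets with only positive signs never clash, so Lemma \ref{lem:fibre}
proves part (i) of Theorem \ref{thm:structure}.

For part (ii), identify the pairs $(X,Y)$ with the signed $k$-sets having $r$
positive signs. It remains to show that only $O_k(n^{k-1/2})$ pairs of signed
$k$-sets clash and have the same image under $\sigma$. We then discard the
members of these pairs as well.

We use Ruzsa's energy bound \cite{R}. Let $G$ be any finite abelian group, and
for a character $\chi$ put $f(\chi)=\sum_{a\in A}\chi(a)$. The number of
solutions of \eqref{eq:main} is $I=\mathbb E_\chi|f(\chi)|^{2k}$. Each solution
has two equal variables. If two specified variables both take a specified
value, there are at most $\mathbb E_\chi|f(\chi)|^{2k-2}\le I^{1-1/k}$
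solutions. So $I\le\binom{2k}2nI^{1-1/k}$, that is,
\begin{equation}\label{eq:energy}
I\le\big(k(2k-1)n\big)^k.
\end{equation}

Now let $G=\Z_N$. (If $G=\Z$, first reduce modulo a sufficiently large integer.)
A clashing pair with equal images gives a solution in $A$ of one of the
equations $2a\pm a_1\pm\dots\pm a_{2k-2}=0$, and each solution arises from
$O_k(1)$ pairs. The map $\chi\mapsto\chi^2$ is at most two-to-one, so
$\mathbb E_\chi|f(\chi^2)|^{2k}\le2I$. By H\"older's inequality and
\eqref{eq:energy}, each of these equations has at most
\[
\mathbb E_\chi|f(\chi^2)|\,|f(\chi)|^{2k-2}\le(2I)^{1/(2k)}I^{1-1/k}
=O_k(n^{k-1/2})
\]
solutions. This proves Theorem \ref{thm:structure}.\qed

\section{Proof of Theorem \ref{thm:interval}}

If $\phi$ is a probability density on $[-\frac12,\frac12]$ and $|t|\le\frac12$,
then $|\hat\phi(t)|\ge\int\phi(x)\cos(2\pi tx)\,dx\ge\cos\pi t$. By
Plancherel's theorem,
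\[
\nu_l\ge\int_{-1/2}^{1/2}\cos^{2l}(\pi t)\,dt=4^{-l}\binom{2l}l.
\]

Let $A\subset[N]$ be a weak $B_k$-set of size $n$. We may assume that
$n\to\infty$ as $N\to\infty$. Put $H=\lceil Nn^{-1/4}\rceil\le2Nn^{-1/4}$. Let
$\xi_1,\dots,\xi_{2l}$ be uniform on $A$ and let $\theta_1,\dots,\theta_{2l}$
be uniform on the real interval $[0,H)$, all independent. Put
\[
Z=\xi_1+\dots+\xi_l-\xi_{l+1}-\dots-\xi_k.
\]
The variables $\xi_1,\dots,\xi_k$ are distinct with probability $1-O_k(1/n)$.
So by Theorem \ref{thm:structure}(ii), the law of $Z$ is the sum of a measure
of total mass $\eta=O_k(n^{-1/2})$ and a measure that gives each integer mass
at most
\[
M=g(k,\Z)\,\beta_k\,n^{-k}.
\]
Hence $Z+\theta_1$ has density at most $M+\eta/H$. Adding an independent random
variable preserves this bound. So it also holds for the density of
\[
\sum_{i=1}^{l}(\xi_i+\theta_i)-\sum_{i=l+1}^{2l}(\xi_i+\theta_i).
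\]
This density is continuous, and its value at $0$ is $\|\phi^{*l}\|_2^2$, where
$\phi$ is the density of $\xi_1+\theta_1$. Since $\phi$ is supported on an
interval of length $N+H$, rescaling gives $\|\phi^{*l}\|_2^2\ge\nu_l/(N+H)$.
Therefore
\[
\nu_l\le(N+H)\Big(M+\frac\eta H\Big)\le(1+2n^{-1/4})MN+O_k(n^{-1/4}).
\]
This rearranges to $n^k\le(1+o(1))\,g(k,\Z)\beta_kN/\nu_l$.

Finally, as $k\to\infty$ we have $\beta_k^{1/k}\sim k/(2e)$ and
$\big(4^{-l}\binom{2l}{l}\big)^{1/k}\to1$, and for odd $k$ we have
$\binom k{(k-1)/2}^{1/k}\to2$.\qed

\section{Proof of Theorem \ref{thm:uniform}}

Let $S_i(y)$ denote the $i$th elementary symmetric polynomial in the entries of
a vector $y$, with $S_0=1$.

\begin{lemma}\label{lem:sym}
If $n\ge23k$ and $y\in[-1,1]^n$, then
$S_{2k}(y)\ge-\big(25e^2n/(8k)\big)^k$.
\end{lemma}

\begin{proof}
Put $K=\sqrt{2kn}$. We claim that for $1\le i\le2k$ and every vector $y$ with
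at most $n$ entries, all in $[-1,1]$,
\[
S_1(y)\ge2K+i/2\quad\Longrightarrow\quad iS_i(y)\ge KS_{i-1}(y)>0.
\]
This is clear for $i=1$. Let $i\ge2$, and write $y^{(a)}$ for $y$ with the
entry $y_a$ removed. From $iS_i(y)=\sum_ay_aS_{i-1}(y^{(a)})$ and
$S_{i-1}(y^{(a)})=S_{i-1}(y)-y_aS_{i-2}(y^{(a)})$ we get
\[
iS_i(y)=S_1(y)S_{i-1}(y)-\sum_ay_a^2\,S_{i-2}(y^{(a)}).
\]
Since $S_1(y^{(a)})\ge2K+(i-2)/2$, each $S_{i-2}(y^{(a)})$ is positive, by
induction if $i\ge3$ and trivially if $i=2$. Using the claim for $i-1$, we see
that the last sum is at most
\[
\sum_aS_{i-2}(y^{(a)})\le nS_{i-2}(y)\le\frac{n(i-1)}KS_{i-1}(y)\le KS_{i-1}(y).
\]
The claim follows.

Since $S_{2k}(-y)=S_{2k}(y)$, the claim gives $S_{2k}(y)>0$ whenever
$|S_1(y)|\ge2K+k$. Otherwise $|S_1(y)|\le2.2K$, because $k\le K/5$. For complex
$z$ with $|z|=\rho$ we have
$|1+zy_a|^2\le\exp(2y_a\operatorname{Re}z+\rho^2)$. Apply Cauchy's estimate to
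$\prod_a(1+zy_a)$ with $\rho=0.4\sqrt{2k/n}$. This gives
\[
|S_{2k}(y)|\le\rho^{-2k}\exp\big(\rho|S_1(y)|+n\rho^2/2\big)
\le\rho^{-2k}e^{1.92k}\le\Big(\frac{25e^2n}{8k}\Big)^k.\qedhere
\]
\end{proof}

Let $A$ be a weak $B_k$-set of size $n$ in a finite abelian group $G$. The
trivial character shows that $I\ge n^{2k}/|G|$. So \eqref{eq:energy} gives
$n\le k(2k-1)|G|^{1/k}$, which suffices for $k\le12$.

Let $k\ge13$. We may assume that $n\ge23k$. Choose a character $\chi$ and a
point $\zeta$ of the unit circle uniformly and independently, and put
\[
y_a=\tfrac12\big(\zeta\chi(a)+\overline{\zeta\chi(a)}\big)\in[-1,1]
\qquad(a\in A).
\]
By orthogonality, $\mathbb E\,S_{2k}(y)$ is $4^{-k}$ times the number of
relations of order $k$, so it is zero. The trivial character contributes
$|G|^{-1}4^{-k}\binom n{2k}\binom{2k}k$ to this expectation. Applying Lemma
\ref{lem:sym} to the other characters, we obtain
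\[
\frac{(n-2k)^{2k}}{4^k\,k!^2\,|G|}\le\Big(\frac{25e^2n}{8k}\Big)^k.
\]
Now use $k!^2\le e^2k(k/e)^{2k}$ and $(n-2k)^2\ge n(n-4k)$. This gives
\[
n\le4k+12.5\,k\,(e^2k|G|)^{1/k}\le23k|G|^{1/k},
\]
since $(e^2k)^{1/k}<1.5$ for $k\ge13$.

Finally, a weak $B_k$-set in $[N]$ is also a weak $B_k$-set in $\Z_{kN}$, and
$23k^{1/k}<34$ for all $k$.\qed

\end{document}
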